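\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ass}{\textbf{Assumption}}
\newtheorem{example}{Example}
\allowdisplaybreaks[2]

\newcommand{\Em}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Dm}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Resampling Thresholds]{Resampling Thresholds: Single-Sample Inference for Generally Heterogeneous Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When only the average tail of non-identically distributed data is modeled, the limit laws of extreme value estimators depend on the unobserved individual distributions. The usual bootstrap is then inconsistent, and existing nonparametric variance estimators need repeated measurements. This paper shows that one sample suffices. A bootstrap that draws the number of order statistics at random is consistent for the Hill estimators, the integrated scedasis functions and the quasi-tail copula, under general heterogeneity and an unknown dependency graph of bounded degree. The minimax rate for estimating the effect of heterogeneity from $k$ extremes is $(\log k)^{-1/2}$, and consistency is impossible if this effect may vary freely with the threshold. Even then, the size of the error is observable. For arbitrary independent vectors and every sample size, the error of the sequential tail empirical measure is, with high probability, at most a constant times one plus its distance from the multivariate Pareto model. As applications, we obtain asymptotically exact tests, Student intervals of nearly oracle length, and a separation of genuine from spurious tail dependence.
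\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Extreme value theory for independent but non-identically distributed data has developed along two lines. In the heteroscedastic extremes model of \citet{EHZ}, the individual tails are proportional, with a bounded scedasis function as the factor. \citet{BJ} add serial dependence, and \citet{HH} treat two margins with different scedasis functions and a changing tail copula; see \citet{Drees23} for another approach to changing dependence. In the second line, due to \citet{EH23} and continued by \citet{HE24} and \citet{DHS}, only the \emph{average} distribution has a regular tail. The individual distributions may be entirely different, as is natural for firms, cities or athletes.

Inference is much harder in the second setting. Let $p_i$ be the probability that the $i$-th observation exceeds a threshold chosen so that $\sum_ip_i=k$. \citet{EH23} show that the Hill estimator of the extreme value index (EVI) $\gamma$ has asymptotic variance $\gamma^2v/k$, where
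\begin{equation}\label{eq:v}
 v=1-\lim_{n\to\infty}\frac1k\sum_{i=1}^np_i^2 .
\end{equation}
Under heteroscedastic extremes every $p_i$ is small, so that $v=1$. This is why the multiplier bootstrap of \citet{BD} can be carried over to that model, as \citet{HH} do. In general $v$ may be anywhere in $[0,1]$, while multipliers always reproduce the value $1$.

The difficulty is that $v$ is not a function of the average distribution, and each individual distribution is sampled only once. \citet{EH25} estimate $v$ from repeated measurements of each unit and find values near $0.37$ for sprinters. For central quantiles, \citet{EH26} note the lack of a general nonparametric method for the variance reduction, and they supply one for grouped observations. To our knowledge, it has not been known whether asymptotically exact tail inference is possible without such side information.

This paper shows that it is possible and determines its cost. The results are as follows.
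\begin{enumerate}[(i)]
\item A \emph{threshold bootstrap}, which leaves the data fixed and redraws the number of order statistics, consistently estimates the joint law of the tail estimators (Theorem~\ref{thm:boot}). It covers general heterogeneity in any fixed dimension, as well as local dependence of unknown form.
\item The minimax rate for estimating $v$ from one sample is $(\log k)^{-1/2}$. If the limit \eqref{eq:v} is not required to be stable across thresholds, no consistent estimator exists (Theorem~\ref{thm:rate}).
\item Under independence alone, the observed lack of fit of the Pareto model bounds the unobserved sampling error up to a constant, in finite samples (Theorem~\ref{thm:fit}).
\item For independent data, a fixed number of thresholds gives a valid Student interval. The thresholds can be chosen in advance so that its length is within any prescribed factor above one of the oracle length (Theorem~\ref{thm:student}).
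\end{enumerate}

The common idea is that a homogeneous tail repeats itself across thresholds, and that these repetitions can replace repeated measurements. The closest precursor of (i) is \citet{Drees03}, who estimates asymptotic variances for stationary univariate time series from the variation of an estimator in $k$. Our resampling weights are those of the almost sure central limit theorem \citep{Bros,Schatte}, and the centering is that of subsampling \citep{PR}. The lower bound in (ii) expresses a $\chi^2$ divergence through permanents, as \citet{HNW} do for permutation mixtures. The interval in (iv) is in the spirit of \citet{IM}, with correlated layers of order statistics in place of independent groups.

Section~\ref{sec:model} states the assumptions and gives examples. Section~\ref{sec:est} defines the estimators and the threshold bootstrap. Section~\ref{sec:main} contains the main theorems, and Section~\ref{sec:tests} applies them to tests and intervals. All proofs are in the Supplementary Material at the end of the paper.

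\section{Multivariate Heterogeneous Extremes}\label{sec:model}

We observe the $n$-th row $X_i=(X_{i1},\dots,X_{id})$, $i=1,\dots,n$, of a triangular array, with $d$ fixed. For unknown $\gamma_j>0$ and $a_j=a_{nj}>0$, put $V_{ij}=(X_{ij}/a_j)^{-1/\gamma_j}$ if $X_{ij}>0$, and $V_{ij}=\infty$ otherwise. Large observations correspond to small $V_{ij}$, and we count them by
\[
 N(x,z)=\sum_{i=1}^{\lfloor nz\rfloor}\one\{V_{i1}\le x_1,\dots,V_{id}\le x_d\}.
\]
Take $\mathcal Z=[0,1]$ if the index $i$ is time, and $\mathcal Z=\{1\}$ if it has no meaning. Let
\[
 \Dm_T=\big\{(x,z): x\in([0,T]\cup\{\infty\})^d,\ x\ne(\infty,\dots,\infty),\ z\in\mathcal Z\big\}.
\]
This set is compact, with $\infty$ an isolated point. For $w=(x,z)$ write $tw=(tx,z)$. For a function $F$ of $w$, the margin $F_j(s)$ is its value when $x_j=s$, the other coordinates of $x$ are infinite, and $z=1$.

Assumption~\ref{a:range} specifies the range of intermediate orders. Assumption~\ref{a:mean} says that the average tail is of multivariate Pareto type, with negligible bias on that range. It does not model the individual distributions.

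\begin{ass}[Intermediate Orders]\label{a:range}
The integers $\ell=\ell_n$ and $k=k_n$ satisfy $\ell\to\infty$, $k/\ell\to\infty$ and $k/n\to0$.
\end{ass}

\begin{ass}[Average Tail]\label{a:mean}
There is a continuous function $R$ on $\Dm_2$ with $R_j(s)=s$ such that, uniformly in $t\in[\ell,k]$,
\[
 \sup_{w\in\Dm_2}|\Em N(tw)-tR(w)|+\sum_{j=1}^d\int_0^{2t}|\Em N_j(s)-s|\frac{ds}{s}=o(\sqrt t).
\]
The derivative $\dot R_j=\partial R/\partial x_j$ exists and is continuous on $\{w\in\Dm_2:0<x_j<2\}$.
\end{ass}

Following \citet{HH}, we call $R$ the quasi-tail copula. Its value at $x_j=1$, with the other coordinates of $x$ infinite, is the integrated scedasis function $C_j(z)$. If the displayed bound is known only at $t=k$, it still holds on $[\ell,k]$ whenever $k/\ell$ diverges slowly enough.

Assumption~\ref{a:dep} includes independent data, $m$-dependent series and lattice fields, and clusters of bounded size. Neither the graph nor its degree needs to be known.

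\begin{ass}[Local Dependence]\label{a:dep}
There is a graph on $\{1,\dots,n\}$, with degrees bounded by a constant $\Delta$, such that $(X_i)_{i\in A}$ and $(X_i)_{i\in B}$ are independent whenever $A$ and $B$ are disjoint and no edge joins them.
\end{ass}

For independent univariate data, Assumption~\ref{a:cov} corresponds to the heterogeneity condition of Einmahl and He, which they impose for all intermediate sequences; see equation (3.1) of \citet{EH25}.

\begin{ass}[Stable Covariance]\label{a:cov}
For all $w,w'\in\Dm_2$, the quantity $t^{-1}\cov\{N(tw),N(tw')\}$ converges to a limit $\Sigma(w,w')$, uniformly in $t\in[\ell,k]$.
\end{ass}

Comparing $t=k$ with $t=\lambda k$ shows that
\begin{equation}\label{eq:hom}
 R(\lambda w)=\lambda R(w),\qquad \Sigma(\lambda w,\lambda w')=\lambda\Sigma(w,w'),\qquad 0<\lambda\le1 .
\end{equation}
In each of the following examples, any $\ell$ as in Assumption~\ref{a:range} may be used.

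\begin{example}[Bivariate Heteroscedastic Extremes]\label{ex:HH}
Suppose that Assumptions 1--4 of \citet{HH} hold with $k_1=k_2=k$. Let $c_1,c_2$ be the scedasis functions, $U_j$ the reference tail quantile functions, and $R^{(u)}$ the tail copula at time $u$. With $a_j=U_j(n/k)k^{\gamma_j}$, their second-order conditions give
\[
 \Pm(V_{ij}\le s)=c_j(i/n)\,(s/n)\,\{1+o(k^{-1/2})\}
\]
uniformly in $i$ and $0<s\le2k$. Their copula and smoothness conditions then yield Assumption~\ref{a:mean} with $R(x,z)=\int_0^zR^{(u)}(c_1(u)x_1,c_2(u)x_2)\,du$. All exceedance probabilities are $O(k/n)$, so $\Sigma(w,w')=R(w\wedge w')$.
\end{example}

\begin{example}[Heterogeneous Scales]\label{ex:scale}
This is a multivariate form of the scale model of \citet{EH23}. Let $Y,Y',Y^{(1)},Y^{(2)},\dots$ be independent copies of a positive vector with a density, $\Em Y_j=1$ and $\Em Y_j^2<\infty$. We observe $X_{ij}=(nY^{(i)}_j/i)^{\gamma_j}$ in an unknown order, so $\mathcal Z=\{1\}$. Take $a_j=n^{\gamma_j}$, and put $m(x)=\min_jx_jY_j$ and $m'(x)=\min_jx_jY'_j$. Then $\Em N(tx)=\Em(n\wedge\lfloor t\,m(x)\rfloor)$. Since $0\le y-n\wedge\lfloor y\rfloor\le y\wedge1+y^2/n$, the assumptions hold for $k=o(n^{2/3})$, with
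\[
 R(x)=\Em\,m(x),\qquad \Sigma(x,y)=R(x\wedge y)-\Em\{m(x)\wedge m'(y)\}.
\]
If $d=2$ and $Y_1,Y_2$ are independent standard exponentials, then $v=1/2$ for each margin. Moreover $R(x)=x_1x_2/(x_1+x_2)$ is a Clayton tail copula, although the two components of every observation are independent.
\end{example}

\begin{example}[Hidden Clusters]\label{ex:cluster}
Let $X_i=\max(Z_i,Z_{i+1})$ with independent unit Fr\'echet variables $Z_i$, observed in an unknown order. For $a_1=2n$ and $k=o(n^{2/3})$ the assumptions hold with $\Sigma(x,y)=2(x\wedge y)$.
\end{example}

\section{Estimators as Functions of the Threshold}\label{sec:est}

\subsection{Tail Estimators.}
Let $X_{(p),j}$ be the $p$-th largest value in margin $j$, with $X_{(0),j}=\infty$. For an integer $t\le k$, the Hill estimators and the empirical quasi-tail copula are
\begin{align*}
 \hat\gamma_{t,j}&=\frac1t\sum_{p=1}^t\log\frac{X_{(p),j}}{X_{(t+1),j}},\\
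 \hat R_t(x,z)&=\frac1t\sum_{i=1}^{\lfloor nz\rfloor}\one\{X_{ij}\ge X_{(\lfloor tx_j\rfloor),j}\text{ whenever }x_j<\infty\}.
\end{align*}
We set $\hat\gamma_{t,j}=0$ if $X_{(t+1),j}\le0$. The estimators of the $C_j$ are sections of $\hat R_t$. We collect the parameters and the estimators as
\[
 \theta=(\gamma_1,\dots,\gamma_d,R),\qquad \hat\theta_t=(\hat\gamma_{t,1},\dots,\hat\gamma_{t,d},\hat R_t),
\]
regarded as elements of $\mathbb B=\Rm^d\times\ell^\infty(\Dm_1)$. Their behavior is governed by the sequential tail empirical process
\[
 W_t(w)=t^{-1/2}\{N(tw)-tR(w)\},\qquad w\in\Dm_2 .
\]

\begin{rem}
The multiplier version of $W_k$ has conditional covariance $N(k(w\wedge w'))/k$, which tends to $R(w\wedge w')$. It can therefore be consistent only if $\Sigma(w,w')=R(w\wedge w')$. It gives twice the true marginal variance in the exponential case of Example~\ref{ex:scale}, and half of it in Example~\ref{ex:cluster}.
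\end{rem}

\subsection{The Threshold Bootstrap.}
Independently of the data, draw an order $\tau$ with
\[
 \Pm(\tau=t)=\frac1{tL_n},\quad t=\ell,\dots,k,\qquad L_n=\sum_{t=\ell}^k\frac1t .
\]
For a parameter $\phi(\theta)$, the bootstrap version of $\sqrt k\{\phi(\hat\theta_k)-\phi(\theta)\}$ is
\begin{equation}\label{eq:boot}
 \mathbb G^*=\sqrt\tau\,\{\phi(\hat\theta_\tau)-\phi(\hat\theta_k)\}.
\end{equation}
Its conditional law can be computed without simulation. It uses no observations beyond those that enter $\hat\theta_k$, and for $\mathcal Z=\{1\}$ it does not depend on the order of the sample.

\section{Asymptotic and Finite-Sample Theorems}\label{sec:main}

We write $\leadsto$ for weak convergence in the sense of \citet{VW}, $\Em^*$ for expectation over $\tau$ given the data, and $\mathrm{BL}_1$ for the class of $1$-Lipschitz functions bounded by $1$. For a process $W$ on $\Dm_1$, define
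\[
 \Gamma(W)=\bigg(\Big(\gamma_j\int_0^1W_j(s)\frac{ds}s-\gamma_jW_j(1)\Big)_{j\le d},\ \
 w\mapsto W(w)-\sum_{j:\,0<x_j<\infty}\dot R_j(w)W_j(x_j)\bigg).
\]
We first describe the joint behavior of the estimators at different thresholds.

\begin{thm}\label{thm:clt}
Under Assumptions \ref{a:range}--\ref{a:cov}, there is a centered Gaussian process $W$ on $\Dm_2$ with continuous paths and covariance $\Sigma$. For sequences of integers in $[\ell,k]$, the following hold in $\mathbb B$.
\begin{enumerate}[\rm(a)]
\item For every sequence $t$, we have $\sqrt t(\hat\theta_t-\theta)\leadsto\Gamma(W)$.
\item If $t_b/k\to\lambda_b\in(0,1]$ for finitely many $b$, then the $\sqrt{t_b}(\hat\theta_{t_b}-\theta)$ converge jointly to the $\Gamma(\lambda_b^{-1/2}W(\lambda_b\,\cdot))$.
\item If $t'/t\to0$, then $\sqrt t(\hat\theta_t-\theta)$ and $\sqrt{t'}(\hat\theta_{t'}-\theta)$ converge jointly to independent copies of $\Gamma(W)$.
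\item The limiting covariances of the Hill estimators in {\rm(a)} are $\gamma_j\gamma_lv_{jl}$, where $v_{jl}=\cov\{W_j(1),W_l(1)\}$.
\end{enumerate}
\end{thm}

For independent observations, $v_{jj}$ is the factor \eqref{eq:v}. Part (c) provides the replication on which the bootstrap rests.

\begin{thm}\label{thm:boot}
Let Assumptions \ref{a:range}--\ref{a:cov} hold. Let $\phi$ be a Borel map from $\mathbb B$ to a normed space, Hadamard differentiable at $\theta$ with derivative $\phi'$. Then
\[
 \sup_{\psi\in\mathrm{BL}_1}\big|\Em^*\psi(\mathbb G^*)-\Em\,\psi\{\phi'(\Gamma(W))\}\big|=o_\Pm(1).
\]
\end{thm}

There are only of order $\log k$ well separated thresholds, so averaging over them is slow. We now show that no method estimates the variance factor at a faster uniform rate. Let $d=1$ and $\mathcal Z=\{1\}$. Let $\mathcal P_n$ be the set of pairs $(P,v)$, where $P$ is a law of $n$ independent variables and $v\in[0,1]$, such that for some $a_1,\gamma_1>0$,
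\begin{equation}\label{eq:class}
 |\Em N(s)-s|\le2s^{1/4},\qquad|\var N(s)-vs|\le2s^{3/4}+2s^2/n,\qquad1\le s\le k .
\end{equation}
These are quantitative counterparts of Assumptions \ref{a:mean} and \ref{a:cov}. Put $p=\lfloor k/4\rfloor$, $m=\lfloor\frac14\log_2k\rfloor$ and $\tilde\gamma=\log_2(X_{(p)}/X_{(2p)})$, and define
\[
 \tilde N(s)=\#\{i:X_i\ge X_{(2p)}(2p/s)^{\tilde\gamma}\},\qquad
 \tilde v=\frac1m\sum_{b=1}^m\frac{\{\tilde N(2^b)-2^b\}^2}{2^b},
\]
with $\tilde v=0$ if $X_{(2p)}\le0$. Finally, let $\mathcal Q_n$ be the set of all laws of $n$ independent variables whose average survival function is exactly $1/x$ for $x\ge1$. On $\mathcal Q_n$ we take $a_1=n$ and $\gamma_1=1$.

\begin{thm}\label{thm:rate}
Let $k\to\infty$ and $k/n\to0$. With infima over all estimators based on the full labeled sample,
\begin{align*}
 &\text{\rm(a)}\quad\lim_{y\to\infty}\limsup_{n\to\infty}\sup_{(P,v)\in\mathcal P_n}P\Big(|\tilde v-v|\ge\frac y{\sqrt{\log k}}\Big)=0;\\
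 &\text{\rm(b)}\quad\liminf_{n\to\infty}\inf_{\hat v}\sup_{(P,v)\in\mathcal P_n}P\Big(|\hat v-v|\ge\frac1{11\sqrt{\log k}}\Big)\ge\frac14;\\
 &\text{\rm(c)}\quad\liminf_{n\to\infty}\inf_{\hat v}\sup_{P\in\mathcal Q_n}P\Big(\Big|\hat v-\frac{\var N(k)}k\Big|\ge\frac1{250}\Big)\ge\frac14 .
\end{align*}
\end{thm}

The laws used to prove (b) also lie in $\mathcal Q_n$, so knowing the average distribution does not improve the rate. Part (c) shows that Assumption~\ref{a:cov} cannot simply be dropped if the variance is to be estimated consistently.

Our last theorem in this section shows that the order of magnitude of the error can be recovered with no such assumption. Fix thresholds $u_1,\dots,u_d>0$. For $x\in\prod_j([u_j,\infty)\cup\{-\infty\})$ with at least one finite coordinate, and for $z\in\mathcal Z$, let
\[
 \bar N(x,z)=\#\{i\le nz:X_{ij}>x_j\text{ for all }j\}.
\]
Let $\|\cdot\|$ be the supremum norm over these $(x,z)$. The Pareto model $\mathcal M$ consists of the bounded functions
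\[
 M(x,z)=\mu\{(y,z'):y_j>x_j\text{ for all finite }x_j,\ z'\le z\},
\]
where $\mu$ is a measure on $[-\infty,\infty)^d\times[0,1]$, for which there is $\gamma\in(0,\infty)^d$ with
\[
 M(s^{\gamma_1}x_1,\dots,s^{\gamma_d}x_d,z)=M(x,z)/s,\qquad s\ge1 .
\]
Thus $\mathcal M$ allows arbitrary positive EVIs, scedasis functions and changing tail copulas. The \emph{lack of fit} $\rho=\inf_{M\in\mathcal M}\|\bar N-M\|$ is a function of the data alone.

\begin{thm}\label{thm:fit}
For every $\alpha\in(0,1)$ and $d\ge1$ there is a constant $C_{\alpha,d}$ with the following property. For every $n$, all thresholds and all independent random vectors $X_1,\dots,X_n$ in $\Rm^d$,
\[
 \|\bar N-\Em\bar N\|\le C_{\alpha,d}\,(1+\rho)
\]
outside an event of probability at most $\alpha$.
\end{thm}

\begin{rem}
The band $\bar N\pm C_{\alpha,d}(1+\rho)$ covers $\Em\bar N$ whether or not the model is true. If $\Em\bar N\in\mathcal M$, then $\rho\le\|\bar N-\Em\bar N\|$. The width is then at most a constant times one plus the realized error, whatever the heterogeneity. This includes the degenerate case $v=0$. For instance, let $X_i=n/V_i$ with $V_i$ uniform on $(i-1,i]$, and take $u_1=n/k$ and $\mathcal Z=\{1\}$. The band has bounded width, whereas a multiplier band has width of order $\sqrt k$. The constant produced by our proof is too large for numerical use.
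\end{rem}

\section{Bootstrap-Based Tests and Intervals}\label{sec:tests}

\subsection{Tests for the EVIs, the Scedasis Functions and the Tail Copula.}
For $d=2$ and $\mathcal Z=[0,1]$, the three null hypotheses of \citet{HH} imply $\phi(\theta)=0$ for, respectively,
\[
 \phi(\theta)=\gamma_1-\gamma_2,\qquad\phi(\theta)=C_1-C_2,\qquad
 \phi(\theta)=C_1+C_2-\frac{2R(1,1,\cdot)}{R(1,1,1)} .
\]
These maps are Hadamard differentiable, the last one provided that $R(1,1,1)>0$. Let $|\cdot|_\circ$ be a continuous seminorm, such as the supremum norm or the $L^2$ norm. Let $\hat u$ be the conditional $(1-\alpha)$-quantile of $|\mathbb G^*|_\circ$.

\begin{prop}\label{prop:test}
In the setting of Theorem~\ref{thm:boot}, suppose that $|\phi'(\Gamma(W))|_\circ$ is not almost surely zero. Then
\[
 \Pm\big(\sqrt k\,|\phi(\hat\theta_k)-\phi(\theta)|_\circ>\hat u\big)\to\alpha .
\]
The test that rejects when $\sqrt k\,|\phi(\hat\theta_k)|_\circ>\hat u$ has limiting size $\alpha$ if $\phi(\theta)=0$, and limiting power one if $|\phi(\theta)|_\circ>0$.
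\end{prop}

\subsection{Genuine and Spurious Tail Dependence.}
For independent observations,
\[
 v_{12}=\lim_{n\to\infty}\frac1k\sum_{i=1}^n\cov\big(\one\{V_{i1}\le k\},\one\{V_{i2}\le k\}\big)
\]
measures the tail dependence within observations. It is $0$ in the exponential case of Example~\ref{ex:scale}, and $1/2$ for an identically distributed sample with the same average distribution. The threshold bootstrap tells these two situations apart. For $c\in\Rm^d$, let $\hat s(c)$ be the conditional median of $|\sum_jc_j\sqrt\tau(\hat\gamma_{\tau,j}/\hat\gamma_{k,j}-1)|$, divided by the upper quartile of the standard normal law. Let $\mathbf e_j$ be the $j$-th unit vector.

\begin{prop}\label{prop:v}
Under Assumptions \ref{a:range}--\ref{a:cov}, we have $\{\hat s(\mathbf e_j+\mathbf e_l)^2-\hat s(\mathbf e_j-\mathbf e_l)^2\}/4\to v_{jl}$ in probability for all $j,l$.
\end{prop}

\subsection{Student Intervals from Finitely Many Thresholds.}
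Valid coverage does not require the slow averaging of Theorem~\ref{thm:rate}. Consider a real parameter $\vartheta=\phi(\theta)$ of one of two kinds:
\begin{enumerate}[(I)]
\item a differentiable function of $\gamma_1,\dots,\gamma_d$;
\item a differentiable function of finitely many values $R(x^{(l)},z_l)$, where each $x^{(l)}$ arises from one fixed $x\in(0,1]^d$ by replacing some coordinates, possibly none, by $\infty$.
\end{enumerate}
The second kind includes $C_1(z)-C_2(z)$ and $R(1,1,1)$. Put $\hat\vartheta_t=\phi(\hat\theta_t)$. Fix $r\in(0,1)$ and an integer $\nu\ge1$, and define
\[
 t_b=\lfloor kr^{2b}\rfloor,\qquad
 S^2=\frac1{2d\nu\kappa}\sum_{b=1}^{2d(\nu+1)}t_b\,(\hat\vartheta_{t_b}-\hat\vartheta_{t_{b-1}})^2 .
\]
Here $\kappa=(1-r)^2$, except that $\kappa=1-r^2$ when $d=1$ and $\vartheta=\gamma_1$. Let $q_{\nu,\alpha}$ be the $(1-\alpha/2)$-quantile of Student's law with $\nu$ degrees of freedom.

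\begin{thm}\label{thm:student}
Let the observations be independent and let Assumptions \ref{a:range}, \ref{a:mean} and \ref{a:cov} hold. Suppose that the limiting variance $\sigma^2$ of $\sqrt k(\hat\vartheta_k-\vartheta)$ is positive. Then, for every $\alpha\in(0,1)$,
\[
 \liminf_{n\to\infty}\Pm\big(|\hat\vartheta_k-\vartheta|\le q_{\nu,\alpha}S/\sqrt k\big)\ge1-\alpha .
\]
Moreover $S\leadsto S_\infty$, where $\Em S_\infty^2\le(1+1/\nu)(1+r)^2\sigma^2/\kappa$. If $d=1$ and $\vartheta=\gamma_1$, then also $\Em S_\infty^2\le(1+1/\nu)\gamma_1^2$.
\end{thm}

For small $r$ and large $\nu$, the root mean square length in the limit is thus as close as desired to that of the normal interval with known $\sigma$. The choice of $r$ and $\nu$ that achieves this does not depend on $\Sigma$, and the interval does not involve $\ell$.

\section{Conclusion}

The sampling error of tail estimators under general heterogeneity can be determined from a single sample. When the covariance is stable across thresholds, resampling thresholds recovers the whole limit law, and the variance factor is estimable at the optimal rate $(\log k)^{-1/2}$. Without stability, consistent variance estimation is impossible, but the lack of fit still bounds the error up to a constant. Since the optimal rate is slow, multipliers should be preferred when the heteroscedastic model is trusted, and repeated measurements should be used when they exist. We have not studied finite-sample performance by simulation. Mixing conditions beyond local dependence, and non-positive EVIs, are not covered here. The proof of Theorem~\ref{thm:boot} would apply to them unchanged once parts (a) and (c) of Theorem~\ref{thm:clt} are available.

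\appendix
\section*{Supplementary Material}

Throughout, $C$ denotes a finite constant that may change from line to line.

\section{Proof of Theorem \ref{thm:clt}}

Since $|\cov(\one_A,\one_B)|\le\Pm(B)$, Assumption~\ref{a:dep} gives
\begin{equation}\label{eq:covbound}
 |\cov\{N(w),N(w')\}|\le(\Delta+1)\,\Em N(w').
\end{equation}

\emph{Step 1: equicontinuity.} Color the graph properly with $\Delta+1$ colors. The observations of one color are mutually independent. For each color we apply Theorem 2.11.1 of \citet{VW} to $Z_i(w)=t^{-1/2}\one\{V_i\le tx,\ i\le nz\}$. That theorem gives asymptotic equicontinuity of $\sum_i(Z_i-\Em Z_i)$ under a Lindeberg condition, uniform smallness of $\sum_i\Em\{Z_i(w)-Z_i(w')\}^2$ for close $w,w'$, and an entropy integral condition for the random semimetric $[\sum_i\{Z_i(w)-Z_i(w')\}^2]^{1/2}$.

The first condition holds because $|Z_i|\le\ell^{-1/2}$. The sum in the second is at most $R(w)+R(w')-2R(w\wedge w')+o(1)$ uniformly, and $R$ is uniformly continuous. For the third, at most $tB$ of the $Z_i$ are nonzero, where $B=\sum_jN_j(2t)/t=O_\Pm(1)$. Cut each of the $d+1$ coordinates at empirical quantiles of these observations. This bounds the covering number at radius $\varepsilon$ by $C(1+B/\varepsilon^2)^{d+1}$, which suffices. Summing over the colors and using Assumption~\ref{a:mean} shows that $W_t$ is asymptotically equicontinuous.

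\emph{Step 2: finite-dimensional laws.} Let $t'/t\to0$. Up to $o(1)$, a fixed linear combination of values of $W_t$ and $W_{t'}$ is a sum $\sum_i\zeta_i$ of centered functions of the $X_i$, with $|\zeta_i|\le C\ell^{-1/2}$ and $\sum_i\Em\zeta_i^2\le C$. By \eqref{eq:covbound}, covariances between $W_t$ and $W_{t'}$ are $O(\sqrt{t'/t})$. Hence the variance $s_n^2$ of the sum tends to the value it would have for two independent processes with covariance $\Sigma$.

If this value is zero, Chebyshev's inequality applies. Otherwise we use Stein's bound for dependency graphs \citep[Section 3.2]{Ross}. The Wasserstein distance of $\sum_i\zeta_i/s_n$ from the standard normal law is at most
\[
 C\Big\{s_n^{-3}\sum_i\Em|\zeta_i|^3+s_n^{-2}\Big(\sum_i\Em\zeta_i^4\Big)^{1/2}\Big\}\to0 ,
\]
where $C$ depends only on $\Delta$. The same argument applies to $W_t$ alone. Thus $W_t\leadsto W$, where $W$ has continuous paths, and $(W_t,W_{t'})$ converges to two independent copies of $W$. In the setting of (b), \eqref{eq:hom} gives $W_{t_b}(w)=(k/t_b)^{1/2}W_k(t_bw/k)$. These processes converge jointly to the $\lambda_b^{-1/2}W(\lambda_b\,\cdot)$.

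\emph{Step 3: the origin.} Put $\beta(s)=|\Em N_j(s)-s|$. Then $\Em|N_j(s)-s|\le C\{\sqrt s+\beta(s)\}$ for all $s>0$. For $s\le1$ this follows from the triangle inequality. For $s>1$ it follows from \eqref{eq:covbound} and $\sqrt{s+\beta}\le\sqrt s+\beta$. Consequently
\[
 \Em\int_0^\delta|W_{t,j}(s)|\frac{ds}s\le C\sqrt\delta+o(1),
\]
and the same bound holds for $W_j$. The map $\Gamma$ becomes continuous when its integrals are restricted to $[\delta,1]$. Letting $\delta\to0$, we may therefore apply $\Gamma$ to all the convergences of Step 2. Parts (a)--(c) follow once we show that
\begin{equation}\label{eq:lin}
 \sqrt t(\hat\theta_t-\theta)=\Gamma(W_t)+o_\Pm(1).
\end{equation}

\emph{Step 4: linearization.} Let $tQ_j(p)$ be the $p$-th smallest of $V_{1j},\dots,V_{nj}$, with $Q_j(0)=0$. With probability tending to one, $Q_j(t+1)\le3/2$. The difference $N_j(tQ_j(p))-p$ lies between $0$ and the largest jump of $N_j$ on $[0,2t]$, which is $o_\Pm(\sqrt t)$ by Step 1. Hence, uniformly in $0\le p\le t+1$,
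\begin{equation}\label{eq:vervaat}
 \sqrt t\{Q_j(p)-p/t\}=-W_{t,j}(Q_j(p))+o_\Pm(1)=-W_{t,j}(p/t)+o_\Pm(1).
\end{equation}
With $Q=Q_j(t+1)$ we have
\[
 \frac{\hat\gamma_{t,j}}{\gamma_j}=\frac1t\int_0^{tQ}N_j(s)\frac{ds}s=Q+t^{-1/2}\int_0^QW_{t,j}(s)\frac{ds}s ,
\]
so \eqref{eq:vervaat} proves \eqref{eq:lin} for the Hill estimators.

Next let $\hat w$ be $w$ with each finite $x_j$ replaced by $Q_j(\lfloor tx_j\rfloor)$. Then
\[
 \sqrt t\{\hat R_t(w)-R(w)\}=W_t(\hat w)+\sqrt t\{R(\hat w)-R(w)\},
\]
and the first term is $W_t(w)+o_\Pm(1)$ uniformly. In the second term, change one coordinate at a time. If $x_j\ge\delta$, the $j$-th change contributes $-\dot R_j(w)W_{t,j}(x_j)+o_\Pm(1)$ uniformly, by \eqref{eq:vervaat} and the uniform continuity of $\dot R_j$ on $\{\delta/2\le x_j\le3/2\}$. As a limit of distribution functions with $R_j(s)=s$, the function $R$ is $1$-Lipschitz in each finite $x_j$. So if $x_j<\delta$, both the change and this linear term are bounded by $\sup_{s\le\delta}|W_{t,j}(s)|+o_\Pm(1)$. Letting $\delta\to0$ proves \eqref{eq:lin}.

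\emph{Step 5: the Hill process.} Put $G_j(\lambda)=\int_0^\lambda W_j(s)\,ds/s-W_j(\lambda)$. We claim that
\begin{equation}\label{eq:allpass}
 (G_1,\dots,G_d)\text{ and }(W_1,\dots,W_d)\text{ have the same law on }(0,1].
\end{equation}
By \eqref{eq:hom}, the \citet{Lamperti} transforms $U_j(u)=e^{-u/2}W_j(e^u)$, $u\le0$, form a stationary, mean square continuous Gaussian vector process. Moreover,
\[
 e^{-u/2}G_j(e^u)=\int_0^\infty e^{-y/2}U_j(u-y)\,dy-U_j(u).
\]
This filter is the same for all $j$. Its transfer function $(\frac12-\mathrm i\omega)/(\frac12+\mathrm i\omega)$ has modulus one, so it preserves the matrix spectral measure. This proves \eqref{eq:allpass}, and (d) is the case $\lambda=1$. \qed

\section{Proofs of Theorem \ref{thm:boot} and Propositions \ref{prop:test} and \ref{prop:v}}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Write $E_t=\sqrt t\{\phi(\hat\theta_t)-\phi(\theta)\}$, $E=\phi'(\Gamma(W))$ and $\pi_t=\Pm(\tau=t)$. The $E_t$ are measurable, because $\hat R_t$ takes finitely many values. By the delta method, parts (a) and (c) of Theorem~\ref{thm:clt} hold for $E_t$, with limit $E$. We have $\mathbb G^*=E_\tau-\sqrt{\tau/k}\,E_k$ and $\Em^*\sqrt{\tau/k}\le2/L_n\to0$. It therefore suffices to treat $E_\tau$.

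Fix $\psi\in\mathrm{BL}_1$, so that $\Em^*\psi(E_\tau)=\sum_t\pi_t\psi(E_t)$. Apply (a) to the sequence $t$ that maximizes $|\Em\psi(E_t)-\Em\psi(E)|$. This shows that the mean of the sum tends to $\Em\psi(E)$. In the same way, (c) shows that $\cov\{\psi(E_t),\psi(E_{t'})\}\to0$ uniformly over the pairs with $|\log(t/t')|\ge\sqrt{L_n}$. The other pairs have total weight $O(L_n^{-1/2})$. Hence the variance of the sum tends to zero, and
\begin{equation}\label{eq:fixedpsi}
 \Em^*\psi(E_\tau)\to\Em\psi(E)\quad\text{in probability.}
\end{equation}

Given $\varepsilon>0$, choose a compact set $\mathcal K$ with $\Pm(E\notin\mathcal K)<\varepsilon$. By the Arzel\`a--Ascoli theorem, finitely many $\psi_1,\dots,\psi_p\in\mathrm{BL}_1$ approximate every member of $\mathrm{BL}_1$ within $\varepsilon$ on $\mathcal K$. With $\psi_0=1\wedge\operatorname{dist}(\cdot,\mathcal K)$, every $\psi\in\mathrm{BL}_1$ then satisfies $|\psi-\psi_l|\le\varepsilon+2\psi_0$ everywhere for some $l\ge1$. Applying \eqref{eq:fixedpsi} to $\psi_0,\dots,\psi_p$ bounds the supremum over $\mathrm{BL}_1$ by $6\varepsilon+o_\Pm(1)$.
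\end{proof}

\begin{proof}[Proofs of Propositions \ref{prop:test} and \ref{prop:v}]
A continuous seminorm of a tight centered Gaussian element either vanishes almost surely or has a continuous distribution function $F$ \citep[Section 11]{DLS}. In the second case, Theorem~\ref{thm:boot} shows that the conditional distribution function of $|\mathbb G^*|_\circ$ converges uniformly to $F$ in probability. Thus $F(\hat u)\to1-\alpha$ in probability and $\hat u=O_\Pm(1)$. Together with $|E_k|_\circ\leadsto|E|_\circ$, this proves Proposition~\ref{prop:test}.

By Theorems \ref{thm:clt}(d) and \ref{thm:boot}, the conditional law of $\sum_jc_j\sqrt\tau(\hat\gamma_{\tau,j}/\hat\gamma_{k,j}-1)$ converges in probability to the centered normal law with variance $\sum_{j,l}c_jc_lv_{jl}$. Hence $\hat s(c)^2$ converges to this variance, also when it is zero. Polarization proves Proposition~\ref{prop:v}.
\end{proof}

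\section{Proof of Theorem \ref{thm:rate}}

\subsection{The Upper Bound.}
All estimates here are uniform over $\mathcal P_n$. Let $V_{(p)}$ be the $p$-th smallest $V_i$. Since $\var N(s)\le\Em N(s)$, Chebyshev's inequality and \eqref{eq:class} show that $V_{(p)}/p$ and $V_{(2p)}/(2p)$ are $1+O_\Pm(k^{-1/2})$. Hence so is $\tilde\gamma/\gamma_1=\log_2(V_{(2p)}/V_{(p)})$. Now $\tilde N(s)=N(\tilde s)$, where
\[
 \tilde s=V_{(2p)}\{s/(2p)\}^{\tilde\gamma/\gamma_1}=s\{1+O_\Pm(k^{-1/2}\log k)\}
\]
uniformly in $1\le s\le k$. With probability tending to one, $|\tilde s-s|\le1$ for all $1\le s\le k^{1/4}$.

Put $s_b=2^b$ and $Y_b=s_b^{-1/2}\{N(s_b)-\Em N(s_b)\}$. On that event, $s_b^{-1/2}\{\tilde N(s_b)-s_b\}$ differs from $Y_b$ by at most
\[
 \eta_b=s_b^{-1/2}\{N(s_b+1)-N(s_b-1)+2s_b^{1/4}\}.
\]
The count $N(s_b+1)-N(s_b-1)$ is a sum of independent indicators with mean at most $Cs_b^{1/4}$. Therefore $\Em\eta_b^2\le Cs_b^{-1/2}$ and $\sum_{b\le m}\Em(2|Y_b|\eta_b+\eta_b^2)\le C$. It follows that
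\[
 \tilde v=\frac1m\sum_{b=1}^mY_b^2+O_\Pm(1/m).
\]
By \eqref{eq:class}, $\sum_{b\le m}|\Em Y_b^2-v|\le C$. For $b\le c$, the covariance of $Y_b^2$ and $Y_c^2$ equals $2\cov(Y_b,Y_c)^2$ plus the joint cumulant of $(Y_b,Y_b,Y_c,Y_c)$. The first term is at most $C2^{b-c}$ by \eqref{eq:covbound}. Cumulants add over independent observations, so the second is at most $C\,\Em N(s_b)/(s_bs_c)\le C2^{-c}$ in absolute value. Thus $\var(\sum_bY_b^2)\le Cm$, which proves (a).

\subsection{The Lower Bounds.}
Let $h=h_n\in(0,1/12]$, $I=\lceil hk\rceil$, $K=4k$ and $J=\{i_0,\dots,I\}$, where
\begin{equation}\label{eq:design}
 i_0\le I,\qquad i_0\to\infty,\qquad h^2\log(eI/i_0)\le1/10 .
\end{equation}
For $i\in J$, let $V_i$ be uniform on $[i/h,2i/h]$, with density $f_i$. For large $n$ these intervals lie in $(0,K]$, and
\[
 f(s):=\sum_{i\in J}f_i(s)\le h\sum_{hs/2\le i\le hs}\frac1i\le\frac{3h}2\le\frac18 .
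\]
Each of the other $n'=n-|J|$ variables $V_i$ has density $f_i=(1-f)/n'$ on $(0,K]$, and its remaining mass is uniform on $(K,n]$. Take the $V_i$ independent and $X_i=n/V_i$. Then $\Em N(s)=s$ for $s\le n$, so the law $P_1$ of the sample belongs to $\mathcal Q_n$. The same construction with $J$ empty gives the law $P_0$ of an identically distributed Pareto sample.

Let $\Xi$ be the point process of those $V_i$ that lie in $(0,K]$.

\begin{lem}\label{lem:tv}
Under \eqref{eq:design}, the laws of $\Xi$ under $P_0$ and $P_1$ are eventually within total variation distance $0.36$.
\end{lem}

\begin{proof}
Let $\chi^2$ be the divergence of the law of $\Xi$ from that of the unit rate Poisson process on $(0,K]$. On this interval $\sum_{i=1}^nf_i=1$. With integrals over $(0,K]$, put $p_i=\int f_i$, $A_{ij}=\int f_if_j$ and $q_S=\prod_{i\notin S}(1-p_i)$. The Janossy density of $\Xi$ at $\{x_1,\dots,x_r\}$ is
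\[
 \sum_{|S|=r}q_S\per\big(f_i(x_l)\big)_{i\in S,\,l\le r},
\]
and that of the Poisson process is $e^{-K}$. The product of the permanents for $S$ and $S'$ integrates to $r!\per A_{S,S'}$. Therefore
\[
 1+\chi^2=e^K\sum_{|S|=|S'|}q_Sq_{S'}\per A_{S,S'}.
\]

Let $Z=(\xi+\mathrm i\xi')/\sqrt2$, where $\xi,\xi'$ are independent $\mathcal N(0,A)$ vectors. By Wick's formula, $\Em\prod_{i\in S}Z_i\prod_{j\in S'}\bar Z_j$ equals $\per A_{S,S'}$ if $|S|=|S'|$ and vanishes otherwise. Thus $1+\chi^2=e^K\Em\prod_i|1-p_i+Z_i|^2$. The rows of $A$ sum to the $p_i$, and $\sum_ip_i=K$. Hence $\exp(-2\re\sum_iZ_i-K)$ is the likelihood ratio that shifts each $Z_i$ by $-p_i$. We obtain
\begin{equation}\label{eq:chi}
 1+\chi^2=\Em\exp\sum_{i=1}^ng(Z_i),\qquad g(z)=\log|1+z|^2-2\re z .
\end{equation}
We use the bounds $g(z)\le|z|^2$ for all $z$, and $g(z)\le-\re z^2+2|z|^3$ for $|z|\le1/2$.

The $Z_i$ with $i\notin J$ coincide, so $\sum_{i\notin J}|Z_i|^2$ is exponential with mean at most $K/n'\to0$. Hence $\chi^2\to0$ under $P_0$. Under $P_1$, the Cauchy--Schwarz inequality gives
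\begin{equation}\label{eq:CS}
 (1+\chi^2)^2\le\{1+o(1)\}\,\Em\exp\Big(2\sum_{i\in J}g(Z_i)\Big).
\end{equation}

Let $\lambda_l$ be the eigenvalues of $(A_{ij})_{i,j\in J}$. The row sums $\int f_if$ of this matrix are at most $1/8$, and $A_{ij}\le h/(i\vee j)$ with equality for $i=j$. By \eqref{eq:design},
\[
 0\le\lambda_l\le\frac18,\qquad\sum_l\lambda_l=\sum_{i\in J}\frac hi\le\frac1{10h},\qquad
 \sum_l\lambda_l^2\le2\sum_{i\in J}\frac{h^2}i\le\frac15 .
\]
Let $\Omega$ be the event that $|Z_i|\le i^{-2/5}$ for all $i\in J$. On $\Omega$ we have $\sum_{i\in J}|Z_i|^3=o(1)$. So the contribution of $\Omega$ to the expectation in \eqref{eq:CS} is at most $1+o(1)$ times
\[
 \Em\exp\Big(\sum_{i\in J}(\xi_i'^2-\xi_i^2)\Big)=\prod_l(1-4\lambda_l^2)^{-1/2}\le\exp\Big(4\sum_l\lambda_l^2\Big)\le e^{4/5}.
\]
The square of the contribution of its complement is at most
\[
 \Pm(\Omega^c)\,\Em\exp\Big(4\sum_{i\in J}|Z_i|^2\Big)
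 =\Pm(\Omega^c)\prod_l(1-4\lambda_l)^{-1}
 \le\sum_{i\ge i_0}\exp\Big(-\frac{i^{1/5}}h+\frac4{5h}\Big).
\]
This tends to zero, because $i_0\to\infty$ and $h\le1$. Hence $\limsup\chi^2\le e^{2/5}-1<1/2$ under $P_1$. Total variation distance is at most $\frac12\sqrt{\chi^2}$, and the triangle inequality completes the proof.
\end{proof}

Let $\bar P_1$ be the law of the $P_1$-sample after a uniformly random permutation of the labels. Under both $P_0$ and $\bar P_1$, the sample is obtained from $\Xi$ by the same randomization: add independent uniform points on $(K,n]$ until there are $n$ points, and shuffle. So $P_0$ and $\bar P_1$ are eventually within total variation distance $0.36$.

Suppose that a parameter is unchanged by relabeling and differs by at least $2\eta$ between $P_0$ and $P_1$. Then every estimator errs by at least $\eta$ with probability at least $0.32$ under $P_0$ or under $\bar P_1$. In the second case it does so under some fixed relabeling of $P_1$. Both $\mathcal P_n$ and $\mathcal Q_n$ are closed under relabeling, so it remains to choose $h$ and $i_0$.

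Put $F(u)=1\wedge(1/u-1)_+$. For $s\le k$ and large $n$, under $P_1$,
\begin{equation}\label{eq:varP1}
 0\le s-\sum_{i\in J}F\Big(\frac i{hs}\Big)^2-\var N(s)\le\frac{s^2}{n'}\le\frac{2s^2}n .
\end{equation}
Under $P_0$ we have $\var N(s)=s-s^2/n$, so $(P_0,1)\in\mathcal P_n$.

For (b), take $h=(10\log k)^{-1/2}$ and $i_0=\lceil1/h\rceil$. Then \eqref{eq:design} holds for large $n$. By monotonicity, the sum of $F(i/(hs))^2$ over all $i\ge1$ is within $1$ of $hs\int_0^1F^2=(2-2\log2)hs$. The terms with $i>I$ vanish, and those with $i<i_0$ contribute at most $\min(1/h,hs)\le\sqrt s$. Hence $(P_1,v_1)\in\mathcal P_n$ with $v_1=1-(2-2\log2)h$. Since $(1-\log2)/\sqrt{10}>1/11$, this proves (b).

For (c), take $h=1/12$ and $i_0=\lceil I/2\rceil$. Again \eqref{eq:design} holds. By \eqref{eq:varP1}, under $P_1$,
\[
 \frac{\var N(k)}k\to1-h\int_{1/2}^1F^2=1-\frac{3/2-2\log2}{12}<1-\frac2{250},
\]
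whereas the limit under $P_0$ is $1$. \qed

\section{Proof of Theorem \ref{thm:fit}}

The proof uses contrasts that vanish on the Pareto model but fluctuate at least as much as the counts themselves, up to a constant. The relevant property of the two sets in the next lemma is that each nonzero difference of two elements determines the ordered pair.

\begin{lem}\label{lem:ball}
For every $\delta\in(0,1)$ there is $C_\delta$ with the following property. Let $Y_1,\dots,Y_n$ be independent. Let $(g_w)$ be a countable family of measurable functions, all with values in $\{0,1,-2\}$ or all with values in $\{0,1,-5,4\}$. Put $f_w=\one\{g_w\ne0\}$ and
\[
 \sigma=\Em\sup_w\Big|\sum_i\{f_w(Y_i)-\Em f_w(Y_i)\}\Big|.
\]
Then $\sigma\le C_\delta\big(1+\sup_w|\sum_ig_w(Y_i)|\big)$ with probability at least $1-\delta$.
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the supremum over $w$. Let $(Y_i')$ be an independent copy of $(Y_i)$, and put $\eta_i(w)=g_w(Y_i)-g_w(Y_i')$. The $\eta_i$ are independent and symmetric, and $\|\eta_i\|\le9$.

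By the property of differences, $f_w(Y_i)-f_w(Y'_i)=\Psi(\eta_i(w))$ for one function $\Psi$ with $\Psi(0)=0$. It maps a set of integers into $\{-1,0,1\}$, so it extends to a $2$-Lipschitz function on $\Rm$. The contraction inequality \citep[Theorem 4.12]{LT} says that applying a $1$-Lipschitz function vanishing at $0$ to the coordinates at most doubles the expected supremum of the modulus of a Rademacher sum. With independent random signs $\varepsilon_i$, this gives
\begin{equation}\label{eq:contr}
 \sigma\le\Em\Big\|\sum_i\varepsilon_i\Psi(\eta_i)\Big\|\le4\,\Em\Big\|\sum_i\varepsilon_i\eta_i\Big\|=4\,\Em\Big\|\sum_i\eta_i\Big\| .
\end{equation}

Let $p$ be an integer to be chosen, and put $a=\sigma/(8p)$. If $a<9$, then $\sigma<72p$. Suppose that $a\ge9$. Split the indices into consecutive groups, closing a group as soon as the expected norm of its sum of $\eta_i$ reaches $a$. Each closed group has expected norm at most $a+9\le2a$, and the remainder has expected norm below $a$. By \eqref{eq:contr} the total has expected norm at least $2ap$, so there are at least $p$ closed groups.

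Let $S_1,\dots,S_p$ be the sums of the first $p$ groups. The Hoffmann-J{\o}rgensen moment inequality \citep[Theorem 6.20]{LT} gives $\Em\|S_l\|^2\le C(\Em\|S_l\|+9)^2$. By the Paley--Zygmund inequality, $\Pm(\|S_l\|\ge a/2)\ge c_0$ for an absolute $c_0>0$. Thus the number $B$ of indices $l$ with $\|S_l\|\ge a/2$ is stochastically at least binomial with parameters $p$ and $c_0$.

We now use the theorem of \citet{Kleitman}. If $b$ vectors in a normed space have norm at least $y$, then at most $\binom b{\lfloor b/2\rfloor}\le2^b/\sqrt b$ of their signed sums lie in any open ball of radius $y$. By symmetry we may multiply the $S_l$ by independent random signs and condition on everything else. This yields
\[
 \Pm\Big(\Big\|\sum_ig(Y_i)\Big\|<\frac a4\Big)^2\le\Pm\Big(\Big\|\sum_i\eta_i\Big\|<\frac a2\Big)\le\Em(B\vee1)^{-1/2}.
\]
Choose $p$, depending only on $\delta$, so that the right side is at most $\delta^2$. Then $\sigma\le32p\|\sum_ig(Y_i)\|$ with probability at least $1-\delta$. In both cases $C_\delta=72p$ works.
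\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fit}]
Put $\delta=\alpha/(2d+2)$. Below, $C$ depends only on $\alpha$ and $d$. A subscript $j$ denotes the margin in which $z=1$ and the other coordinates equal $-\infty$. Let
\[
 \Lambda=\Em\bar N,\quad e=\|\bar N-\Lambda\|,\quad e_j=\|\bar N_j-\Lambda_j\|,\quad\sigma=\Em e,\quad\sigma_j=\Em e_j .
\]
By right continuity, these suprema may be taken over a countable set.

Choose a nonrandom Pareto function $M_j^0(x)=c_j^0(x/u_j)^{-1/\gamma_j^0}$, with $c_j^0\ge0$ and $\gamma_j^0>0$, whose distance from $\Lambda_j$ is within $1$ of the infimum over such functions. Define the operator
\[
 (DF)(x,z)=F(x,z)-3F(3^{\gamma_1^0}x_1,\dots,3^{\gamma_d^0}x_d,z).
\]
It has norm at most $4$, it acts on each margin, and $DM_j^0=0$.

The contribution of the $i$-th observation to $D\bar N(x,z)$ lies in $\{0,1,-2\}$, and it is nonzero exactly when that observation is counted in $\bar N(x,z)$. Its contribution to $D^2\bar N_j(x)$ is
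\[
 \one\{X_{ij}>x\}-6\cdot\one\{X_{ij}>3^{\gamma_j^0}x\}+9\cdot\one\{X_{ij}>9^{\gamma_j^0}x\}\in\{0,1,-5,4\},
\]
which is nonzero exactly when $X_{ij}>x$. Apply Markov's inequality and Lemma~\ref{lem:ball} with $Y_i=(i,X_i)$. With probability at least $1-\alpha$ we have, for all $j$,
\begin{equation}\label{eq:good}
 e\le\frac\sigma\delta,\quad e_j\le\frac{\sigma_j}\delta,\quad\sigma\le C_\delta(1+\|D\bar N\|),\quad\sigma_j\le C_\delta(1+\|D^2\bar N_j\|).
\end{equation}
The rest of the argument is deterministic on this event.

Put $\rho_1=1+\rho$, and choose $M\in\mathcal M$, with indices $\gamma_j$, such that $\|\bar N-M\|\le\rho_1$. Each $M_j$ is a Pareto function within $\rho_1+e_j$ of $\Lambda_j$. By the choice of $M_j^0$, we get $\|M_j-M_j^0\|\le3(\rho_1+e_j)$, and hence
\begin{equation}\label{eq:DM}
 \|DM_j\|\le12(\rho_1+e_j).
\end{equation}

\emph{The margins.} We claim that $\sigma_j\le C\rho_1$. We may assume that $\sigma_j\ge\rho_1$ and $\sigma_j\ge64/\delta$, so that $\rho_1+e_j\le2\sigma_j/\delta$. Symmetrization and Doob's $L^2$ inequality give $\sigma_j\le4\sqrt{\Lambda_j(u_j)}$. Therefore
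\[
 \|M_j\|=M_j(u_j)\ge\frac{\sigma_j^2}{16}-\frac{2\sigma_j}\delta\ge\frac{\sigma_j^2}{32}.
\]
Every Pareto function is an eigenfunction of $D$. Thus \eqref{eq:DM} yields
\[
 \|D^2M_j\|=\frac{\|DM_j\|^2}{\|M_j\|}\le32\Big(\frac{24}\delta\Big)^2 .
\]
Consequently $\|D^2\bar N_j\|\le16\rho_1+C$, and the claim follows from \eqref{eq:good}. By \eqref{eq:good} and \eqref{eq:DM}, we now have $\|DM_j\|\le C\rho_1$ for every $j$.

\emph{The joint counts.} By the homogeneity of $M$,
\[
 DM(x,z)=3\{M(3^{\gamma_1}x_1,\dots,3^{\gamma_d}x_d,z)-M(3^{\gamma^0_1}x_1,\dots,3^{\gamma^0_d}x_d,z)\}.
\]
Since $M$ comes from a measure, changing one coordinate changes $M$ by no more than it changes the corresponding margin. Hence $\|DM\|\le\sum_j\|DM_j\|\le C\rho_1$. It follows that $\|D\bar N\|\le4\rho_1+\|DM\|\le C\rho_1$, and \eqref{eq:good} gives $e\le\sigma/\delta\le C\rho_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:student}}

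Put $m=2d(\nu+1)$ and $\lambda_b=r^{2b}$. By Theorem~\ref{thm:clt}(b) and the delta method, the variables $\sqrt{t_b}(\hat\vartheta_{t_b}-\vartheta)$, $0\le b\le m$, converge jointly to $H_b=\lambda_b^{-1/2}G(\lambda_b)$. For a parameter of kind (II), $G(\lambda)$ is a fixed linear combination of the $W(\lambda x^{(l)},z_l)$ and the $W_j(\lambda x_j)$. For kind (I), \eqref{eq:allpass} lets us take $G(\lambda)$ to be a linear combination of the $W_j(\lambda)$, and we set $x=(1,\dots,1)$.

By \eqref{eq:hom}, $(H_b)$ is a stationary Gaussian sequence with variance $\sigma^2$. Put $e_b=H_b-rH_{b-1}$, $e=(e_1,\dots,e_m)$ and $\omega^2=\var e_b$. Then
\[
 \big(\sqrt k(\hat\vartheta_k-\vartheta),\,S^2\big)\leadsto\Big(H_0,\ \frac{|e|^2}{2d\nu\kappa}\Big),\qquad(1-r)\sigma\le\omega\le(1+r)\sigma ,
\]
where $|e|$ is the Euclidean norm. In particular $\Em S_\infty^2=(1+1/\nu)\omega^2/\kappa$, which gives the first length bound.

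A real stationary Gaussian sequence is reversible. Hence, in reverse order, $e$ has the law of the vector of scaled increments
\[
 H_b-rH_{b+1}=\lambda_b^{-1/2}\{G(\lambda_b)-G(\lambda_{b+1})\},\qquad0\le b<m .
\]
The covariance of $G$ is the limit of that of $k^{-1/2}\sum_ig_i(\lambda)$, where the $g_i$ are independent step functions and $g_i$ can jump only at the $d$ points $V_{ij}/(kx_j)$. The difference between $g_i$ and an independent copy has nonzero increments over at most $2d$ of the intervals $(\lambda_{b+1},\lambda_b]$. If $y_b$ are its scaled increments, then $(\sum_bc_by_b)^2\le2d\sum_bc_b^2y_b^2$ for all real $c_b$. Taking expectations, summing over $i$ and passing to the limit gives
\begin{equation}\label{eq:eig}
 \cov(e)\preceq2d\omega^2I_m .
\end{equation}

If $d=1$ and $\vartheta=\gamma_1$, then $G=\gamma_1W_1$. Counts of independent observations in disjoint sets have nonpositive covariance, and their variances are at most their means. Therefore $\sigma^2\le r^2\sigma^2+\omega^2$ and $\omega^2\le(1-r^2)\gamma_1^2$. The second inequality gives the second length bound. By the first, $\omega^2\ge\kappa\sigma^2$ holds in this case as well as in the general one.

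Write $e=\beta H_0+e'$ with $e'$ independent of $H_0$. The rank one matrix $\sigma^2\beta\beta^\top$ is dominated by $\cov(e)$, so its trace is at most $2d\omega^2$ by \eqref{eq:eig}. Thus the eigenvalues of $\cov(e')$ are $2d\omega^2\mu_b$, with $0\le\mu_b\le1$ and $\sum_b\mu_b\ge m/(2d)-1=\nu$. Shifting a centered Gaussian vector cannot increase the probability of a centered ball \citep{Anderson}. We apply this given $H_0$, and use $\omega^2\ge\kappa\sigma^2$. With independent standard normal $Z_0,\dots,Z_m$,
\[
 \Pm\Big(H_0^2\ge\frac{q_{\nu,\alpha}^2|e|^2}{2d\nu\kappa}\Big)\le\Pm\Big(Z_0^2\ge\frac{q_{\nu,\alpha}^2}\nu\sum_{b=1}^m\mu_bZ_b^2\Big).
\]
The function $y\mapsto\Pm(Z_0^2\ge y)$ is decreasing and convex, so the right side is decreasing and convex in $\mu$. Its maximum over the admissible $\mu$ is attained at a vertex of $\{\mu\in[0,1]^m:\sum_b\mu_b=\nu\}$. Such a vertex has $\nu$ coordinates equal to one and the others zero, and the value there is $\alpha$. The portmanteau theorem completes the proof. \qed

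\end{document}
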